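# Short proofs of the normality and structure theorems for normally regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen proved that the adjacency matrix $A$ of a normally regular digraph is normal, and characterized these digraphs by a circle of eigenvalues. We prove normality by observing that $A^tA-AA^t$ is symmetric, has trace zero and vanishes on a hyperplane. This bypasses the determination of the in-degrees, which is the main work in the classical argument. We also shorten the proof of his structure theorem for $\mu=0$ and $\mu=k$. Only elementary linear algebra and counting are assumed.

## 1. The theorems and what is new

Digraphs are finite and nonempty, without loops or repeated arcs. Two vertices are *adjacent* if an arc joins them in at least one direction. A *digon* is a pair of opposite arcs, and a digraph without digons is *asymmetric*. Connectedness and distance refer to the underlying undirected graph. We write $J$ for the all-ones matrix and $\mathbf 1$ for the all-ones vector.

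A digraph on $v$ vertices with adjacency matrix $A$ is *normally regular*, or an $\mathrm{NRD}(v,k,\lambda,\mu)$, if

$$AA^t=kI+\lambda(A+A^t)+\mu(J-I-A-A^t).\tag{1}$$

The diagonal of (1) says that every out-degree is $k$. Nothing is assumed about in-degrees. We allow arbitrary real $\lambda$ and $\mu$, which includes the integer parameters of [3].

We take the main theorem of [3] to be the result that leads its abstract (Corollary 5 and Theorems 16–17 of the 2014 arXiv version).

**Theorem 1 (Jørgensen).**

(a) *The adjacency matrix of an $\mathrm{NRD}(v,k,\lambda,\mu)$ is normal.*

(b) *Each of its eigenvalues $\theta\ne k$ satisfies $|\theta-a|^2=\eta$, where $a=\lambda-\mu$ and $\eta=k-\mu+a^2$.*

(c) *Conversely, let $A$ be the adjacency matrix of a connected $k$-regular digraph on $v$ vertices. Suppose that $A$ is normal and that, for some real $a,b$, every eigenvalue $\theta\neq k$ satisfies $|\theta-a|=b$. Then (1) holds with*

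$$\mu=\frac{(k-a)^2-b^2}{v},\qquad \lambda=a+\mu.$$

We also prove the structure theorem of [3] (Theorems 13–15 there). It needs three definitions.

- A tournament on $n$ vertices is *doubly regular* if it is normally regular. By double counting, this means that every out-degree is $(n-1)/2$ and any two vertices have $(n-3)/4$ common out-neighbours. We include $n=1$, with $\lambda=-1/2$.
- For a tournament $T$, form $\mathcal D(T)$ as follows. Add a vertex $o$ with an arc to every vertex of $T$. Then give each vertex $x$, including $o$, a copy $x'$, and replace each arc $x\to y$ by the cycle $x\to y\to x'\to y'\to x$.
- If $\Gamma_0$ has adjacency matrix $A_0$, then $\mathcal K_s(\Gamma_0)$ has adjacency matrix $(A_0+I)\otimes J_s-I$. Thus each vertex is replaced by a complete graph on $s$ vertices.

**Theorem 2 (Jørgensen).**

(a) *The connected asymmetric normally regular digraphs with $\mu=0$ are exactly the directed cycles of length at least $3$, the doubly regular tournaments, and the digraphs $\mathcal D(T)$ with $T$ doubly regular.*

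(b) *The connected normally regular digraphs with $\mu=0$ are exactly the digraphs $\mathcal K_s(\Gamma_0)$ with $s\ge1$ and $\Gamma_0$ as in (a). If $\Gamma_0$ has parameters $(v_0,k_0,\lambda_0,0)$, then $\mathcal K_s(\Gamma_0)$ has parameters $(sv_0,\ sk_0+s-1,\ s\lambda_0+s-1,\ 0)$.*

(c) *The asymmetric normally regular digraphs with $\mu=k$ are exactly those obtained from a doubly regular tournament by replacing every vertex by an independent set of a fixed size $s$. Here $s=v-2k$, and $s=k-2\lambda$ if $k>0$.*

### Previous proofs

The proof of normality in [3] extends the classical proof that the dual of a symmetric design is a design, due to Ryser [7] (see also [2]). The shortest form of that argument known to me has four steps, with $B=A-aI$:

1. Show that $B$ is invertible.
2. Use $B^{-1}$ to show that the column sums of $B$ are constant.
3. Identify that constant with the row sum.
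4. Conclude that $B$ commutes with $J$, hence with $BB^t$, and cancel $B$.

In [3], singular $B$ is treated separately using the bounds $0\le\mu\le k$.

For Theorem 2(a), the proof in [3] shows that neighbourhoods are regular tournaments, and hence strongly connected. It propagates arcs along paths in an out-neighbourhood and then in an in-neighbourhood, until all vertices are accounted for. Part (b) uses an averaging argument on a largest complete subgraph. Part (c) is deduced from (a) and (b) by complementation.

I know of no later simplification. Related classes are studied in [4] and [8], and the recent paper [1] relies on [3] for the basic theory.

### What is new

The statements are Jørgensen's. The contribution is in the following proofs.

- **Normality.** Steps 1–3 disappear. We cancel only on the hyperplane $\mathbf 1^\perp$, where $J$ vanishes, and the trace accounts for the remaining dimension. We need no column sums, parameter identity or parameter bounds, and $B$ may be singular.
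- **The case $\mu=0$.** One local lemma and one edge count show that $v\le 2k+2$ in the asymmetric case when $k\ge2$. This replaces the propagation argument. Digons are handled by one inclusion–exclusion identity.
- **The case $\mu=k$.** This is proved directly, without complements or the case $\mu=0$.

The proofs of Theorem 1(b) and (c) were already short. Ours for (b) does not need normality. Ours for (c), and the final identification of $\mathcal D(T)$, essentially follow [3] and are included for completeness.

## 2. Proof of Theorem 1

Put $B=A-aI$ and $H=\{u\in\mathbb R^v:\mathbf 1^tu=0\}$. Equation (1) is equivalent to

$$BB^t=\eta I+\mu J,\tag{2}$$

and the out-degree condition gives $\mathbf 1^tB^t=(k-a)\mathbf 1^t$. Hence

$$B^tu\in H\quad\text{and}\quad BB^tu=\eta u\qquad\text{for all }u\in H.\tag{3}$$

Note that if a matrix vanishes on $H$, then each of its rows is constant.

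**(a)** Let $D=A^tA-AA^t=B^tB-BB^t$. For $u\in H$, apply (3) to $u$ and to $B^tu$:

$$D(B^tu)=B^t(BB^tu)-BB^t(B^tu)=\eta B^tu-\eta B^tu=0.$$

If $\eta\ne0$, then by (3) $B^t$ maps $H$ injectively into itself, hence onto itself. So $D$ vanishes on $H$. Being symmetric with constant rows, $D$ is a multiple of $J$. Its trace is zero, so $D=0$.

If $\eta=0$, then $\|B^tu\|^2=u^tBB^tu=0$ on $H$, so $B^t$ has constant rows. Its diagonal entries all equal $-a$. Thus $B=-aJ$, and again $D=0$. ∎

**(b)** An eigenvalue $\theta\neq k$ of $A$ is also an eigenvalue of $A^t$. Let $A^tu=\theta u$ with $0\ne u\in\mathbb C^v$. Summing coordinates gives $k\mathbf 1^tu=\theta\mathbf 1^tu$, so $Ju=0$. By (2),

$$|\theta-a|^2\|u\|^2=\|B^tu\|^2=\eta\|u\|^2.\qquad∎$$

**(c)** Again put $B=A-aI$. By regularity, $H$ is invariant under both $A$ and $A^t$, so $A|_H$ is normal. If $Au=ku$ with $u$ real, then

$$\sum_{x\to y}(u_x-u_y)^2=2k\|u\|^2-2u^tAu=0,$$

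so $u$ is constant by connectedness. Thus $k$ is not an eigenvalue of $A|_H$, and every eigenvalue of $B|_H$ has modulus $b$. By the spectral theorem, $BB^t=b^2I$ on $H$. Also $BB^t\mathbf 1=(k-a)^2\mathbf 1$. Therefore $BB^t=b^2I+\mu J$ with the stated $\mu$. The diagonal gives $b^2=k-\mu+a^2$, so this is (2). ∎

**Remarks on (c).** Requiring a real centre loses nothing. If the eigenvalues other than $k$ lie on $|z-a-ih|^2=r^2$, then averaging over $\theta$ and $\bar\theta$ gives $|\theta-a|^2=r^2-h^2$.

The statement in [3] has the alternative "or else the graph is strongly regular", because parameters there are integers. That form follows from ours. If the digraph is undirected, (1) says it is strongly regular. Otherwise $\lambda$ counts the common out-neighbours of some pair, so it is an integer. Then either $\mu$ or $2\lambda-\mu$ is also such a count, so that $\mu$ is an integer, or the digraph is a tournament and $\mu$ plays no role in (1).

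**Consequences.** The diagonal of $A^tA=AA^t$ shows that every in-degree of a normally regular digraph is $k$. Applying (1) to $\mathbf 1$ now gives

$$k^2=k+2k\lambda+(v-1-2k)\mu.\tag{4}$$

## 3. Proof of Theorem 2

Let $N^+[x]$ consist of $x$ and its out-neighbours, and let $N^-[x]$ consist of $x$ and its in-neighbours. Put $N[x]=N^+[x]\cup N^-[x]$.

For (a) and (b), let $\Gamma$ be a connected $\mathrm{NRD}(v,k,\lambda,0)$. Then $k=2\lambda+1$, by (4) if $k>0$ and by convention if $k=0$. With $m=\lambda+1$ and $M=A+I$, equation (1) becomes

$$MM^t=m(M+M^t).\tag{5}$$

Conversely, any digraph satisfying (5) is an $\mathrm{NRD}(v,2m-1,m-1,0)$.

By Theorem 1(a), $M^tM=MM^t$. Therefore

$$|N^+[x]\cap N^+[y]|=|N^-[x]\cap N^-[y]|=
\begin{cases}
2m&\text{if $x=y$ or a digon joins $x,y$,}\\
m&\text{if exactly one arc joins $x,y$,}\\
0&\text{otherwise.}
\end{cases}\tag{6}$$

This condition is preserved when all arcs are reversed. Its last line shows that any two distinct vertices of $N^+[x]$ are adjacent, and likewise for $N^-[x]$.

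**Lemma.** *If $\Gamma$ is asymmetric and $x,y$ are adjacent, then $|N[y]\setminus N[x]|\le1$.*

*Proof.* Reversing all arcs if necessary, assume $x\to y$. Then $x\in N^-[y]$, so $N^-[y]\subseteq N[x]$. Hence every $u\in N[y]\setminus N[x]$ lies in the set $S=N^+[y]\setminus N^+[x]$, which has size $m$. By (6), $N^+[u]$ has $m$ elements in $N^+[y]$ and none in $N^+[x]$, so it contains $S$. Two such vertices $u$ would therefore be joined by a digon. ∎

The lemma says that the underlying graph has no induced claw or paw. Paw-free graphs were classified by Olariu [5], but here a direct count suffices.

### Part (a)

Let $\Gamma$ be asymmetric. If $k\le1$, it is a single vertex or a directed cycle. So assume $k\ge2$.

*The number of vertices.* Every $N[x]$ has size $2k+1$. Applying the lemma along a path, vertices $x,z$ at distance $d$ satisfy

$$|N[x]\cap N[z]|\ge 2k+1-d.$$

At distance $3$ the intersection would be empty, so all distances are at most $2$. Every vertex outside $N[x]$ therefore has at least $2k-1>k$ neighbours in $N[x]$. By the lemma, at most $2k$ edges leave $N[x]$. So at most one vertex lies outside $N[x]$, and $v$ is $2k+1$ or $2k+2$.

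*Identification.* If $v=2k+1$, then $\Gamma$ is a tournament, and it is doubly regular by definition.

If $v=2k+2$, each $x$ has a unique non-neighbour $x'$. By (6), $x\to y$ excludes $x'\to y$, and so forces $y\to x'$. Repeating this gives $x\to y\to x'\to y'\to x$. Fix a vertex $o$. The set $N^+[o]$ induces a tournament on half of the vertices, so it contains exactly one vertex of each pair $\{x,x'\}$. Thus $\Gamma\cong\mathcal D(T)$, where $T$ is the tournament on the out-neighbours of $o$.

*Which digraphs occur.* Directed cycles and doubly regular tournaments clearly satisfy (1) with $\mu=0$. It remains to show that $\mathcal D(T)$ does so exactly when $T$ is doubly regular.

Let $T$ be any tournament on $k\ge1$ vertices. In $\mathcal D(T)$, the sets $N^+[x]$ and $N^+[x']$ are complementary, each of size $k+1$. So (5) holds exactly when any two vertices of $T\cup\{o\}$ have $(k-1)/2$ common out-neighbours in $\mathcal D(T)$.

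For the pairs containing $o$, this says that $T$ is regular. In that case its adjacency matrix $R$ commutes with $J$, and hence with $R^t=J-I-R$ (an observation credited in [3] to Rowlinson [6]). So if $x,y\in T$ have $c$ common out-neighbours in $T$, they also have $c$ common in-neighbours in $T$. Their common out-neighbours in $\mathcal D(T)$ are the former, the copies of the latter, and $o'$. The remaining condition is therefore $2c+1=(k-1)/2$, that is, $c=(k-3)/4$ for all pairs. ∎

### Part (b)

Let $C(x)=N^+[x]\cap N^-[x]$. By (6),

$$y\in C(x)\iff N^+[x]=N^+[y]\iff N^-[x]=N^-[y].$$

So the sets $C(x)$ partition the vertices, and $M$ is constant on each block $C(x)\times C(y)$.

Let $x\to y$ be an arc that is not in a digon, and put $P=N^+[x]\cap N^-[y]$. Since $N^+[x]\subseteq N[y]$, the set $N^+[x]$ is the union of $P$ and $N^+[x]\cap N^+[y]$. These two sets meet in $C(y)$, so

$$2m=|P|+m-|C(y)|.$$

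Reversing all arcs and exchanging $x$ with $y$ leaves $P$ unchanged, and gives the same equation for $C(x)$. Thus $|C(x)|=|C(y)|$. By connectedness, all classes have the same size $s$.

Ordering the vertices by classes, we get $M=M_0\otimes J_s$, where $M_0-I$ is the adjacency matrix of a connected asymmetric digraph $\Gamma_0$. Since $J_s^2=sJ_s$, a matrix $M_0\otimes J_s$ satisfies (5) if and only if

$$M_0M_0^t=\frac ms\,(M_0+M_0^t).$$

This proves both directions of (b), with $k+1=s(k_0+1)$ and $\lambda+1=s(\lambda_0+1)$. ∎

### Part (c)

Let $\Gamma$ be an asymmetric $\mathrm{NRD}(v,k,\lambda,k)$. Non-adjacent vertices have the same out-neighbours and, by Theorem 1(a), the same in-neighbours. So "equal or non-adjacent" is an equivalence relation, with classes of size $s=v-2k$, and all arcs between two classes have the same direction.

The quotient is a tournament with out-degree $k/s$ in which any two vertices have $\lambda/s$ common out-neighbours. It is therefore doubly regular. If $k>0$, this gives $k/s=2\lambda/s+1$, that is, $s=k-2\lambda$.

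Conversely, replace each vertex of a doubly regular tournament on $n$ vertices by $s$ independent vertices. Every out-degree is then $k=s(n-1)/2$. Adjacent vertices have $s(n-3)/4$ common out-neighbours, and non-adjacent vertices have $k$. ∎
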